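\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tabularx}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\LG}{\mathrm{LG}^R}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rowspan}{rowspan}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{Int}

\title[Cells of the rotationally symmetric Lagrangian Grassmannian]{A short proof of the cell structure of the rotationally symmetric Lagrangian Grassmannian}
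\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shevchenko proved that the totally nonnegative Lagrangian Grassmannian $\LG_{\ge0}(n,2n)$ is a closed ball, divided into cells that are parametrized by rotationally symmetric plabic graphs and ordered by the Bruhat order on affine involutions. We give a short, elementary proof of the whole theorem. One lemma about limits of symmetric bridges controls both the topology of the cells and their closures, so the regularity theorem for positroid cells is no longer needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \textbf{totally nonnegative Grassmannian} of Lusztig \cite{Lus94} and Postnikov \cite{Pos} is a union of positroid cells. These cells are labeled by bounded affine permutations and parametrized by plabic graphs. Several of its symmetric subsets have a similar structure, among them the orthogonal Grassmannian \cite{GP}, the mirror-symmetric Lagrangian Grassmannian \cite{Kar} and the cyclic symmetry loci \cite{Fra}.

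Shevchenko \cite{She} added to this list the Lagrangian Grassmannian whose plabic graphs are invariant under a half-turn combined with a change of colors. The cells in \cite{She} are built from bridges, but their closure relations come from a much deeper source. They are deduced from the regularity theorem of Galashin, Karp and Lam \cite{GKLb}, whose proof uses the generalized Poincar\'e conjecture, together with a fixed point lemma due to Galashin.

\begin{question}
Do the closure relations already follow from the bridges that build the cells?
\end{question}

We show that they do. The same argument also shortens the construction of the cells.

\subsection{Main results}
Fix $n\ge1$ and consider the symplectic form
\begin{equation}\label{eq:form}
R(p,q)=\sum_{j=1}^n(-1)^{j-1}(p_jq_{n+j}-p_{n+j}q_j)
\end{equation}
on $\RR^{2n}$. Let $\LG(n,2n)$ be the manifold of its Lagrangian subspaces, and put
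\[
\LG_{\ge0}(n,2n)=\LG(n,2n)\cap\Gr_{\ge0}(n,2n).
\]
For a bounded affine permutation $f$, let $C_f$ be the intersection of the positroid cell $\Pi_f^{>0}$ with $\LG(n,2n)$. This set is written $\Pi_f^{>0,R}$ in \cite{She}.

The permutation $f$ is \textbf{$\rho$-symmetric} if $j\mapsto f(j)-n$ is an involution, and $\B^R(n,2n)$ is the set of such $f$. Its symmetric length $\ell_R(f)$ is recalled in Section~\ref{sec:perm}. A plabic graph is \textbf{$\rho$-symmetric} if it is unchanged when we rotate it by $180^\circ$ and exchange the two colors.

\begin{theorem}[{Shevchenko \cite[Theorem~1.2]{She}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item $\LG_{\ge0}(n,2n)=\bigsqcup_{f\in\B^R(n,2n)}C_f$.
\item For $f\in\B^R(n,2n)$, the cell $C_f$ is homeomorphic to $\RR^{\binom{n+1}2-\ell_R(f)}$, and it is parametrized by a $\rho$-symmetric plabic graph, not necessarily reduced.
\item For $f,g\in\B^R(n,2n)$, we have $C_f\subset\overline{C_g}$ if and only if $f\le g$. Moreover,
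\[
\overline{C_g}=\bigsqcup_{f\in\B^R(n,2n),\ f\le g}C_f.
\]
\item $\LG_{\ge0}(n,2n)$ is homeomorphic to a closed ball of dimension $\binom{n+1}2$.
\end{enumerate}
\end{theorem}

Part (3) is stated for the Lagrangian cells, as in \cite[Theorem~6.1]{She}. Part (1) is proved in Section~\ref{sec:perm}, part (2) in Section~\ref{sec:graphs}, and parts (3) and (4) in Section~\ref{sec:cells}. The only result about total positivity that we use without proof is the standard indexing of positroids (Theorem~\ref{thm:positroids}).

\begin{example}
For $n=2$ the Lagrangian condition is $\Delta_{13}=\Delta_{24}$, and the Pl\"ucker relation becomes $\Delta_{13}^2=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}$. The coordinates $\Delta_{12},\Delta_{23},\Delta_{34},\Delta_{14}$ therefore identify $\LG_{\ge0}(2,4)$ with a tetrahedron. The cells are its $15$ open faces.
\end{example}

\subsection{Closure relations from bridges}
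Adding a symmetric pair of bridges of weight $t$ defines a flow. For $t>0$ it carries each cell $C_f$ into a single cell $C_{\beta_if}$. Suppose that $f<g$ and we want to approximate $X\in C_f$ by points of $C_g$. We push both cells upward along the flow, approximate there by induction, and flow the approximating sequence back. The sequence can fail to return to $X$ only by stopping early, at a point of $C_{\beta_if}$. In that event $\beta_if\le g$, and the induction applies directly.

Lemma~\ref{lem:limit} makes this precise. It also shows that bridges can be removed uniquely and continuously, so no formula for the weight of a removed bridge is needed. The table compares the ingredients of the two proofs.

\begin{center}\small
\begin{tabularx}{\textwidth}{|c|X|X|}
\hline
\textbf{Part}&\textbf{In \cite{She}}&\textbf{Here}\\ \hline
(1)&Pl\"ucker criterion for isotropy, Grassmann necklaces&Linear relations among columns\\ \hline
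(2)&Ordinary bridge removal, a quadratic equation in necklace minors&Backward flow and Lemma~\ref{lem:limit}\\ \hline
(3)&Regularity theorem, a Borsuk-type fixed point lemma&Lemma~\ref{lem:limit} and induction\\ \hline
(4)&Contractive flow argument of \cite{GKLa}&The same flow, turned into a dilation\\ \hline
\end{tabularx}
\end{center}

\subsection{Relation to earlier work}
The symmetric bridges, their removal by flowing backward, and the induction on bridges and lollipops come from \cite{She}, which adapts the usual bridge decomposition \cite[Section~7]{Lam}. Lusztig \cite{Lus21} had earlier used two-sided multiplication in the same way to build cells indexed by twisted involutions. The operation $\rtimes$ on involutions goes back to Richardson and Springer \cite{RS}; see also \cite{Hul}.

The two cases in our proof of part (3) are modeled on the lifting property of the Bruhat order. The flow and the chart in part (4) are those of \cite{GKLa}. That this flow preserves $R$ was observed in \cite{She}, following \cite{GP}.

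Tessler \cite[Theorems~4.1 and~4.3]{Tes} has extended the cell decomposition and the ball theorem to the fixed loci of arbitrary groups of dihedral and duality symmetries. We do not use that theory, and our comparison is with \cite{She} only.

\section{Background}

\subsection{Totally nonnegative Grassmannian}
We extend every row vector $p\in\RR^{2n}$ to a sequence by the rule $p_{j+2n}=(-1)^{n-1}p_j$. The columns of a matrix representing $X\in\Gr(n,2n)$ then form a sequence $(v_j)_{j\in\ZZ}$. For an $n$-subset $I$ of $\ZZ/2n\ZZ$, the \textbf{Pl\"ucker coordinate} is
\[
\Delta_I(X)=\det(v_{i_1},\dots,v_{i_n}),
\]
where $i_1<\dots<i_n<i_1+2n$ are representatives of $I$. The sign rule makes the choice of representatives irrelevant.

The compact set $\Gr_{\ge0}(n,2n)$ consists of the points that have a representing matrix with all $\Delta_I\ge0$. We always use such a matrix for these points. The \textbf{matroid} of $X$ is $\M_X=\{I\mid\Delta_I(X)\ne0\}$.

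\subsection{Permutations and positroid cells}
Let $\rho(j)=j+n$, and let $s_i$ exchange $i+2nm$ and $i+1+2nm$ for all $m\in\ZZ$. The $s_i$ generate the affine symmetric group $\widetilde S_{2n}$. The set $\B(n,2n)$ of \textbf{bounded affine permutations} consists of the $f\in\rho\widetilde S_{2n}$ with $j\le f(j)\le j+2n$ for all $j$.

The length $\ell(f)$ counts the inversions $j<k$, $f(j)>f(k)$, modulo translation by $2n$. We write $f\le g$ if $\rho^{-1}g$ lies below $\rho^{-1}f$ in the usual Bruhat order. Thus $\rho$ is the largest element.

We say that $f$ has a \textbf{descent} at $i$ if $f(i)>f(i+1)$. Every $f\ne\rho$ has a descent, and no $f$ has a descent at every $i$. We have $fs_i>f$ exactly when $f$ has a descent at $i$, and $s_if>f$ exactly when $f^{-1}$ has one. In either case the length drops by one. Put
\[
f\star s_i=\max\{f,fs_i\},\qquad s_i\star f=\max\{f,s_if\}.
\]

For $X\in\Gr_{\ge0}(n,2n)$, define
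\[
f_X(i)=\min\{j\ge i\mid v_i\in\spn(v_{i+1},\dots,v_j)\}.
\]

\begin{theorem}[{\cite{Pos,Oh,KLS}; see \cite[Sections~6--8]{Lam}}]\label{thm:positroids}
The map $X\mapsto f_X$ sends $\Gr_{\ge0}(n,2n)$ onto $\B(n,2n)$. Moreover, $\M_X\subset\M_Y$ if and only if $f_X\le f_Y$.
\end{theorem}

The fibers of this map are the \textbf{positroid cells} $\Pi_f^{>0}$. All points of $\Pi_f^{>0}$ have the same matroid $\M_f$, and $\Pi_\rho^{>0}$ is the set where every $\Delta_I$ is positive. A minor that vanishes on a set also vanishes on its closure, so
\begin{equation}\label{eq:easy}
X\in\overline{\Pi_g^{>0}}\quad\Longrightarrow\quad f_X\le g.
\end{equation}
By the exchange property of linear spans,
\begin{equation}\label{eq:inverse}
f_X^{-1}(j)=\max\{i\le j\mid v_j\in\spn(v_i,\dots,v_{j-1})\}.
\end{equation}
We have $f_X(i)=i$ when $v_i=0$, and $f_X(i)=i+2n$ when $v_i$ is outside the span of the other $2n-1$ columns. In both cases $i$ is called a \textbf{fixed point}.

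\subsection{Adding bridges}
Right multiplication by the matrix $x_i(t)$ adds $tv_i$ to $v_{i+1}$. Right multiplication by $y_i(t)$ adds $tv_{i+1}$ to $v_i$. Hence
\begin{equation}\label{eq:minors}
\Delta_I(Xx_i(t))=
\begin{cases}
\Delta_I(X)+t\,\Delta_{(I\setminus\{i+1\})\cup\{i\}}(X)&\text{if }i+1\in I,\ i\notin I,\\
\Delta_I(X)&\text{otherwise}.
\end{cases}
\end{equation}
The formula for $y_i(t)$ is the same with $i$ and $i+1$ exchanged. The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:bridge}
If $X\in\Pi_f^{>0}$ and $t>0$, then $Xx_i(t)\in\Pi^{>0}_{f\star s_i}$ and $Xy_i(t)\in\Pi^{>0}_{s_i\star f}$.
\end{lemma}

\begin{proof}
By \eqref{eq:minors}, $Xx_i(t)$ lies in a cell $\Pi_{f'}^{>0}$ with $f'\ge f$. The case $v_i=0$ is trivial, so assume $v_i\ne0$.

The span of $v_j,\dots,v_k$ is unchanged unless $j\equiv i+1\pmod{2n}$. Hence $f'(j)=f(j)$ for $j\not\equiv i,i+1$. For $k>i$, the number
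\[
\dim\spn(v_i,\dots,v_k)-\dim\spn(v_{i+2},\dots,v_k)
\]
is also unchanged, and it counts how many of $f(i),f(i+1)$ exceed $k$. So $f'\in\{f,fs_i\}$, which settles the case where $f$ has no descent at $i$.

If $f(i)>f(i+1)=k$, then $v_i\in\spn(v_{i+1}+tv_i,v_{i+2},\dots,v_k)$. Thus $f'(i)\le k$ and $f'=fs_i$. The claim for $y_i(t)$ follows by reversing the order of the columns and using \eqref{eq:inverse}.
\end{proof}

\subsection{Plabic graphs}\label{sec:plabic}
A \textbf{plabic graph} is a bipartite graph embedded in a disk, with boundary vertices $1,\dots,2n$ of degree one in clockwise order. Given positive edge weights, its \textbf{boundary measurement} \cite[Section~4]{Lam} is the point with the following Pl\"ucker coordinates. To obtain $\Delta_I$, sum the weights of the matchings that cover all interior vertices and for which $I$ consists of the covered black and the uncovered white boundary vertices. We use three operations.

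To \textbf{extend the leg} at $j$, push the vertex $j$ into the interior and join it, by an edge of weight $1$, to a new boundary vertex $j$ of the opposite color. This changes no $\Delta_I$.

To \textbf{add a bridge} when $i$ is white and $i+1$ is black, join them along the boundary by an edge of weight $t$, and then extend both legs. The matchings that use the new edge contribute the second term in \eqref{eq:minors}, so $X$ becomes $Xx_i(t)$. With the opposite colors, $X$ becomes $Xy_i(t)$.

To \textbf{add a lollipop}, insert a new boundary vertex joined to an interior leaf by an edge of weight $1$. If the leaf is black, the new index belongs to no $I$ with $\Delta_I\ne0$. If the leaf is white, it belongs to all such $I$.

\section{The totally nonnegative Lagrangian Grassmannian}

With our extension of vectors to sequences, the form \eqref{eq:form} becomes
\begin{equation}\label{eq:cyclic}
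R(p,q)=\sum_{k\bmod 2n}(-1)^kp_{k+n}q_k.
\end{equation}
Shifting all indices by one changes only the sign of $R$. So cyclic shifts preserve $\LG_{\ge0}(n,2n)$.

\begin{definition}
The \textbf{symmetric bridge} at $i$ is the matrix $b_i(t)=x_i(t)\,y_{i+n}(t)$, where $t\in\RR$.
\end{definition}

\begin{lemma}\label{lem:symplectic}
The matrices $b_i(t)$ form a one-parameter group $\exp(tE_i)$ that preserves $R$.
\end{lemma}

\begin{proof}
The two factors act on disjoint pairs of columns if $n\ge2$, and they coincide if $n=1$. So they commute, and $b_i(t)=\exp(tE_i)$ for a matrix $E_i$. By \eqref{eq:cyclic},
\[
R(pE_i,q)=(-1)^i(p_{i+n+1}q_i+p_iq_{i+n+1}).
\]
This is symmetric in $p$ and $q$. Since $R$ is skew, $R(pE_i,q)+R(p,qE_i)=0$.
\end{proof}

\section{Symmetric permutations}\label{sec:perm}

\subsection{The permutation of a Lagrangian point}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
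Let $X\in\LG_{\ge0}(n,2n)$ and $f=f_X$, and fix $i$. The relations $\sum_{k=i}^{i+2n-1}c_kv_k=0$ form an $n$-dimensional space. By \eqref{eq:cyclic}, they are therefore exactly the sequences $c_k=(-1)^kp_{k+n}$ with $p\in X$. For $i\le j<i+2n$ we obtain
\begin{align*}
f(i)\le j
&\iff\text{some relation has $c_i\ne0$, and $c_k=0$ for $j<k<i+2n$}\\
&\iff\text{some $p\in X$ has $p_{i+3n}\ne0$, and $p_k=0$ for $j+n<k<i+3n$}\\
&\iff v_{i+3n}\notin\spn(v_{j+n+1},\dots,v_{i+3n-1})\\
&\iff f^{-1}(i+n)+n\le j,
\end{align*}
where the last step uses \eqref{eq:inverse}. Both $f(i)$ and $f^{-1}(i+n)+n$ lie in $[i,i+2n]$, so they are equal. Thus $f=\rho f^{-1}\rho$, which says that $\rho^{-1}f$ is an involution.
\end{proof}

\subsection{Symmetric length and the operation $\beta_i$}
Let $f=\rho w$, where $w\in\widetilde S_{2n}$ is an involution. An \textbf{arc} is a pair $\{j,w(j)\}$ with $w(j)\ne j$. Let $a(f)$ be the number of arcs modulo translation by $2n$. The permutation $f$ is bounded when all arcs have length at most $n$, and its fixed points are then the ends of the arcs of length $n$.

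The map $(j,k)\mapsto(w(k),w(j))$ is an involution on the inversions of $f$ modulo translation. As in \cite{She}, the \textbf{symmetric length} $\ell_R(f)$ is the number of its orbits. The one-element orbits are the arcs, so
\[
\ell_R(f)=\tfrac12\bigl(\ell(f)+a(f)\bigr).
\]

\begin{definition}
Put $f\rtimes s_i=\rho ws_i$ if $w$ maps $\{i,i+1\}$ to itself, and $f\rtimes s_i=\rho s_iws_i$ otherwise. Put also $\beta_if=s_{i+n}\star(f\star s_i)$.
\end{definition}

In the first case $w$ commutes with $s_i$. So in both cases $\rho^{-1}(f\rtimes s_i)$ is an involution, and $(f\rtimes s_i)\rtimes s_i=f$.

\begin{lemma}\label{lem:comb}
Let $f\in\B^R(n,2n)$ and $i\in\ZZ$.
\begin{enumerate}
\item[(a)] Exactly one of $f$ and $f\rtimes s_i$ has a descent at $i$.
\item[(b)] If $f$ has a descent at $i$, then $\beta_if=f\rtimes s_i>f$ and $\ell_R(\beta_if)=\ell_R(f)-1$. Otherwise $\beta_if=f$.
\item[(c)] If $f$ has no fixed points, then $f\rtimes s_i\in\B^R(n,2n)$.
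\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=s_i$. Then $fs=\rho ws$ and $s_{i+n}f=\rho sw$. If $w=w^{-1}$ has no descent at $i$, neither $\star$ has any effect, and $\beta_if=f$.

Suppose that $w$ preserves $\{i,i+1\}$. One of $w$ and $ws$ exchanges these two numbers and the other fixes them, which gives (a) and (c). If $w$ exchanges them, then $\beta_if=\rho ws$, and both $\ell$ and $a$ drop by one.

Now suppose that $w$ does not preserve $\{i,i+1\}$. Since $w^2=1$, the pair $\{w(i),w(i+1)\}$ is not of the form $\{i,i+1\}+2nm$. So $s$ preserves its order, and $sw$ has a descent at $i$ exactly when $w$ does. This gives (a). If $w$ has a descent at $i$, so does $(ws)^{-1}=sw$, and hence $\beta_if=\rho sws$. Here $\ell$ drops by two and $a$ is unchanged. This completes (b).

For (c) in this case, the arcs of $w$ have length less than $n$, and the arcs of $sws$ are their images under $s$. An arc can gain more than one in length only if its ends are congruent to $i$ and $i+1$. Being shorter than $n$, such an arc would be $\{i,i+1\}+2nm$, which we have excluded.
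\end{proof}

\begin{corollary}\label{cor:flow}
The operation $\beta_i$ is an order-preserving map from $\B^R(n,2n)$ to itself, and
\begin{equation}\label{eq:flow}
C_f\cdot b_i(t)\subset C_{\beta_if}\qquad\text{for all }t>0.
\end{equation}
The permutation $\beta_if$ never has a descent at $i$. If $\beta_ih=g$, then $h=g$ or $h=g\rtimes s_i$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:bridge}, $b_i(t)$ maps the nonempty set $\Pi_f^{>0}$ into $\Pi_{\beta_if}^{>0}$. So $\beta_if$ is bounded, and Lemma~\ref{lem:symplectic} gives \eqref{eq:flow}. By \eqref{eq:minors}, $b_i(1)$ acts on Pl\"ucker coordinates by a nonnegative matrix. It therefore preserves inclusions of matroids, and so $\beta_i$ preserves the order. The remaining claims follow from Lemma~\ref{lem:comb}.
\end{proof}

\section{Symmetric graphs}\label{sec:graphs}

In \cite[Definition~5.2]{She}, a $\rho$-symmetric graph \textbf{parametrizes} $C_f$ if every point of $C_f$ is the boundary measurement of a rotation-invariant positive weighting. Part (2) of Theorem~\ref{thm:main} is thus contained in the following statement.

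\begin{theorem}\label{thm:graphs}
Let $f\in\B^R(n,2n)$ and $d=\binom{n+1}2-\ell_R(f)$. There is a $\rho$-symmetric plabic graph with $d$ marked pairs of opposite edges that has the following property. If the $k$th pair is given weight $t_k$ and all other edges weight $1$, the boundary measurement is a homeomorphism $\RR_{>0}^d\to C_f$.
\end{theorem}

\subsection{Limits of symmetric bridges}

\begin{lemma}\label{lem:limit}
Let $f,h\in\B^R(n,2n)$, where $f$ has a descent at $i$ and $\beta_if\not\le h$. Let $X\in C_f$, $X_m\in C_h$ and $t,t_m>0$. If $X_mb_i(t_m)\to Xb_i(t)$, then $t_m\to t$ and $X_m\to X$.
\end{lemma}

\begin{proof}
Suppose that $t_m\ge t+\varepsilon$ along a subsequence, for some $\varepsilon>0$. Along it,
\[
X_mb_i(t_m-t-\varepsilon)\to Xb_i(-\varepsilon),
\]
so $Xb_i(-\varepsilon)\in\LG_{\ge0}(n,2n)$. By \eqref{eq:flow}, $f$ is then in the image of $\beta_i$. This is impossible, because $f$ has a descent at $i$. Hence $\limsup t_m\le t$.

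Suppose next that $t_m\to t'<t$ along a subsequence. Along it,
\[
X_m\to Xb_i(t-t')\in C_{\beta_if},
\]
so $\beta_if\le h$ by \eqref{eq:easy}, contrary to our assumption. Hence $t_m\to t$, and therefore $X_m\to X$.
\end{proof}

\subsection{Removing symmetric bridges}

\begin{proposition}\label{prop:product}
Let $f\in\B^R(n,2n)$ have a descent at $i$, and let $g=\beta_if$. Then $(X,t)\mapsto Xb_i(t)$ is a homeomorphism $C_f\times\RR_{>0}\to C_g$.
\end{proposition}

\begin{proof}
The map is continuous. Apply Lemma~\ref{lem:limit} with $h=f$. Constant sequences show that the map is injective, and arbitrary sequences show that its inverse is continuous. It remains to find a preimage of $Y\in C_g$.

We first check that the backward flow of $Y$ leaves $\Gr_{\ge0}(n,2n)$. We have $i<f(i+1)<f(i)\le i+2n$. So on $\Pi_f^{>0}$ the column $v_i$ is nonzero, and $v_{i+1}$ is in the span of the other columns. Hence some $J\in\M_f\subset\M_g$ contains $i$ but not $i+1$. By \eqref{eq:minors}, the minor of $Yx_i(-t)$ indexed by $J$ is a positive constant, while the minor indexed by $(J\setminus\{i\})\cup\{i+1\}$ tends to $-\infty$ as $t\to\infty$. Thus $Yx_i(-t)$ is not totally nonnegative for large $t$. Neither is $Yb_i(-t)$, since $Yx_i(-t)=Yb_i(-t)\,y_{i+n}(t)$.

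So there is a largest $c\ge0$ for which $X=Yb_i(-c)$ is totally nonnegative. Let $X\in C_h$. From $Xb_i(c+1)=Yb_i(1)$ we get $\beta_ih=\beta_ig=g$. By Corollary~\ref{cor:flow}, $h=g$ or $h=f$.

Suppose that $h=g$, and consider the polynomials $t\mapsto\Delta_I(Xb_i(t))$. For $I\notin\M_g$ they vanish for all $t>0$, hence identically. For $I\in\M_g$ they are positive at $t=0$. So $Xb_i(t)$ is still totally nonnegative for small $t<0$, which contradicts the choice of $c$. Therefore $X\in C_f$, and $c>0$ because $Y\notin C_f$.
\end{proof}

\subsection{Construction of the graphs}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
We first construct the graph and the homeomorphism for some value of $d$. We use induction on $n$ and, for fixed $n$, downward induction on $\ell_R(f)$.

\emph{Case 1: $f$ has no fixed points.} Choose $i$ with $f(i)<f(i+1)$. By Lemma~\ref{lem:comb}, the permutation $f'=f\rtimes s_i$ lies in $\B^R(n,2n)$ and has a descent at $i$. Also $\beta_if'=f$ and $\ell_R(f')=\ell_R(f)+1$.

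Take the graph for $f'$. Extend legs in opposite pairs, if necessary, so that $i$ is white and $i+1$ is black. By symmetry, $i+n$ is black and $i+n+1$ is white. Add bridges of weight $t$ on the boundary arcs from $i$ to $i+1$ and from $i+n$ to $i+n+1$ simultaneously, and mark this pair. (If $n=1$, the two edges join the same two vertices and their weights add.) The new graph is $\rho$-symmetric, and its boundary measurement is the old one multiplied by $b_i(t)$. Proposition~\ref{prop:product} finishes this case.

\emph{Case 2: $f$ has a fixed point.} Then $\rho^{-1}f$ has an arc of length $n$. After a cyclic shift this arc is $\{0,n\}$, so that $f(n)=n$ and $f(2n)=4n$. If $n=1$, the cell is the single point $\rowspan(0\ \ 1)$, given by two lollipops.

Let $n>1$, and let $f'$ be the restriction of $f$ to $\ZZ\setminus n\ZZ$, renumbered in order. The points of $\Pi_f^{>0}$ are exactly those of the form
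\[
X=\rowspan\begin{pmatrix}P&0&Q&0\\0&0&0&1\end{pmatrix},
\qquad X'=\rowspan\begin{pmatrix}P&Q\end{pmatrix}\in\Pi_{f'}^{>0},
\]
where $P$ and $Q$ are square of size $n-1$. The renumbering turns translation by $n$ into translation by $n-1$, so $f'\in\B^R(n-1,2n-2)$. By \eqref{eq:form}, $X$ is Lagrangian if and only if $X'$ is. Thus $X'\mapsto X$ is a homeomorphism $C_{f'}\to C_f$. It is realized by adding a black lollipop at $n$ and a white lollipop at $2n$ to the graph for $f'$, which keeps the graph $\rho$-symmetric.

It remains to compute $d=\dim C_f$. By Proposition~\ref{prop:product} and Lemma~\ref{lem:comb}(b), the sum $\dim C_f+\ell_R(f)$ is unchanged when $f$ is replaced by $\beta_if$. Applying such operations at descents, we eventually reach $\rho$. We have $\ell_R(\rho)=0$, and $C_\rho$ is a nonempty open subset of the $\binom{n+1}2$-dimensional manifold $\LG(n,2n)$. So the sum equals $\binom{n+1}2$.
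\end{proof}

\begin{remark}
Although the theorem does not require it, every rotation-invariant positive weighting of our graph gives a point $X\in C_f$. The matroid does not depend on the weights, and the symmetry of the graph gives $\Delta_I(X)=\Delta_{I^c+n}(X)$. Changing alternate signs in the Euclidean complement of a subspace replaces $\Delta_I$ by $\Delta_{I^c}$ \cite[Lemma~1.11]{Karp}. So by \eqref{eq:cyclic}, the $R$-orthogonal complement of $X$ has coordinates $\Delta_{I^c+n}(X)$, and it equals $X$.
\end{remark}

\section{Cell structure}\label{sec:cells}

\subsection{Closure relations}

\begin{theorem}\label{thm:closure}
If $f,g\in\B^R(n,2n)$ and $f\le g$, then $C_f\subset\overline{C_g}$.
\end{theorem}

\begin{proof}
We use induction on $\ell_R(f)$, for all $g$ at once. If $f=\rho$, then $g=\rho$ and there is nothing to prove. Otherwise choose a descent $i$ of $f$. Then $\ell_R(\beta_if)<\ell_R(f)$, and $\beta_if\le\beta_ig$ by Corollary~\ref{cor:flow}. Let $X\in C_f$.

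Suppose that $\beta_if\le g$. By induction, $Xb_i(t)\in C_{\beta_if}\subset\overline{C_g}$ for all $t>0$. Letting $t\to0$ gives $X\in\overline{C_g}$.

Suppose instead that $\beta_if\not\le g$. Then $\beta_ig\ne g$, so $g$ has a descent at $i$. By induction, $Xb_i(1)$ is a limit of points of $C_{\beta_ig}$. By Proposition~\ref{prop:product}, these points have the form $X_mb_i(t_m)$ with $X_m\in C_g$ and $t_m>0$. Lemma~\ref{lem:limit}, with $h=g$, gives $X_m\to X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The set $\LG_{\ge0}(n,2n)$ is closed. So by part (1) and \eqref{eq:easy}, every point of $\overline{C_g}$ lies in a cell $C_f$ with $f\in\B^R(n,2n)$ and $f\le g$. Theorem~\ref{thm:closure} gives the reverse inclusion. The cells are disjoint, and they are nonempty by part (2), so both assertions follow.
\end{proof}

\subsection{The whole space is a ball}
We use the flow of \cite{GKLa}, in coordinates where it is a dilation.

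\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Let $\tau=E_1+\dots+E_{2n}$, so that $(p\tau)_j=p_{j-1}+p_{j+1}$. This matrix is symmetric, and $e^{t\tau}$ preserves $R$ by the proof of Lemma~\ref{lem:symplectic}.

By \eqref{eq:minors}, the infinitesimal action of $\tau$ on Pl\"ucker coordinates is the adjacency matrix of a graph. Its vertices are the $n$-subsets of $\ZZ/2n\ZZ$, and its edges move one element by one step. This graph is connected. So for $t>0$, $e^{t\tau}$ acts on Pl\"ucker coordinates by a matrix with positive entries. In particular, it maps $\LG_{\ge0}(n,2n)$ into $C_\rho$, which is open in $\LG(n,2n)$.

Let $u_1,\dots,u_{2n}$ be an orthonormal eigenbasis of $\tau$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_{2n}$. By the Perron--Frobenius theorem, the top eigenvalue $\lambda_1+\dots+\lambda_n$ on $\bigwedge^n\RR^{2n}$ is simple, so $\lambda_n>\lambda_{n+1}$. By the same theorem, the coordinates of $u_1\wedge\dots\wedge u_n$ are nonzero and of one sign.

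Write $R(p,q)=p\,\Omega\,q^T$. The matrix $\Omega$ is orthogonal and skew, and it anticommutes with $\tau$. So $u_j'=u_j\Omega$ is an eigenvector with eigenvalue $-\lambda_j$. The spectrum is thus symmetric about $0$, which gives $\lambda_n>0$. It follows that $u_1,\dots,u_n,u_1',\dots,u_n'$ is both an orthonormal and a symplectic basis.

The Pl\"ucker vector of a totally nonnegative $X$ is not orthogonal to $u_1\wedge\dots\wedge u_n$. Hence $X$ lies in the chart of subspaces
\[
X_A=\spn\Bigl(u_j+\sum_{k=1}^nA_{jk}u_k'\ \Big|\ 1\le j\le n\Bigr),\qquad A\in\RR^{n\times n}.
\]
Such a subspace is Lagrangian exactly when $A$ is symmetric. The flow $e^{t\tau}$ multiplies $A_{jk}$ by $e^{-t(\lambda_j+\lambda_k)}$. On symmetric matrices, use the global continuous coordinates
\[
z_{jk}=\sgn(A_{jk})\,|A_{jk}|^{1/(\lambda_j+\lambda_k)},\qquad j\le k.
\]
In these coordinates the flow is $z\mapsto e^{-t}z$.

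We have now identified $\LG_{\ge0}(n,2n)$ with a nonempty compact set $K\subset\RR^N$, where $N=\binom{n+1}2$, such that $rK\subset\Int K$ for $0<r<1$. Letting $r\to0$ gives $0\in K$, and hence $0\in\Int K$. Each ray from the origin therefore meets $K$ in a segment, and meets $\partial K$ only at the far end of that segment. So radial projection $\partial K\to S^{N-1}$ is a continuous bijection between compact sets, and it has a continuous inverse $\sigma$. The map $r\theta\mapsto r\sigma(\theta)$, for $0\le r\le1$ and $\theta\in S^{N-1}$, is a homeomorphism from the closed unit ball onto $K$.
\end{proof}

\end{document}
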